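# Berry Phases and Quantization Rules for General Hamiltonians Between Hard Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical quantization assigns the phase π to a reflection from a hard wall. This value relies on a parabolic kinetic energy. We derive the quantization rule for a general smooth Hamiltonian $H(x,p)$, local or nonlocal, confined to an interval. Each reflection carries an extra phase, given by one integral of $H$ along the wall. When several momenta are open at the wall, the phase becomes an explicit unitary matrix. We prove that the resulting rule gives all levels in a regular energy range, with multiplicity and to all orders in $\hbar$. For a dispersion with one minimum the result also fixes the quantum numbers and is uniform in the energy, including the crossover between soft and hard reflection.

## I. Introduction

The Einstein–Brillouin–Keller (EBK) rule finds energy levels from closed classical orbits. Lin and Hong [1] treated orbits that meet both smooth potentials and hard walls. For $H=p^2/2m+V(x)$ they obtained $\oint p\,dx=2\pi\hbar(n+\nu/4+r/2)$, where $\nu$ counts turning points and $r$ counts reflections. The wall phase π goes back to Keller and Rubinow [2], and non-integer indices for steep potentials were studied by Friedrich and Trost [3].

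Later work extends this rule in two separate directions. Without walls, the rule is a theorem for general $H(x,p)$, to all orders in $\hbar$ [4,5]. With walls, individual levels of nonlocal operators are known when the motion between the walls is translation invariant. This covers the fractional Laplacian [6,7], complete Bernstein functions of the Laplacian [8], and Toeplitz matrices [9,10]. Variable coefficients have been combined with walls for differential operators [11], recently for the dispersion $p^4$ [12]. We know of no such result for a nonlocal Hamiltonian with both walls and a position dependence, even for $\sqrt{1+p^2}+V(x)$ in a box.

Here we treat that general case. Suppose that the wall at $x=w$ turns the two momenta $p_-<p_+$ into each other. We prove that

$$\oint p\,dx=2\pi\hbar\Big(n+\frac\nu4+\frac r2+\sum_w\frac{\beta_w}{2\pi}\Big)+O(\hbar^2),\tag{1.1}$$

where the sum runs over the reflections of the orbit and

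$$\beta_w=\frac{p_+-p_-}{2\pi}\ \mathrm{p.v.}\!\int_{-\infty}^{\infty}\ln\!\Big[\frac{H(w,t)-E}{(t-p_-)(t-p_+)}\Big]\frac{dt}{(t-p_-)(t-p_+)}.\tag{1.2}$$

For a parabolic kinetic energy the logarithm is constant, so $\beta_w=0$ and the rule of [1] is recovered. Equation (1.1) is a special case of a determinant condition that holds for any number of open momenta and is accurate to all orders.

Our tool is a factorization of the operator into factors that preserve one-sided supports. This is the Wiener–Hopf idea, developed for boundary problems by Vishik and Eskin [13] and, for full symbols, by Grubb [14]. The step taken here is to keep the real zeros of $H-E$ in a differential operator placed between the two factors.

Section II sets up the problem and shows by an example that the phase π fails. Section III derives the reflection law. Section IV reduces a dispersion with one minimum to a Schrödinger equation. Section V proves the general rule and applies it, and Sec. VI concludes.

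## II. Hard Walls and Classical Trajectories

Let $\hat p=-i\hbar\,d/dx$ and $\langle p\rangle=(1+p^2)^{1/2}$. We write $f\in S^k$ if $|\partial_x^i\partial_p^jf|\le C_{ij}\langle p\rangle^{k-j}$ for all $i,j$. The Hamiltonian is real and satisfies

$$H(x,p)-c(x)\langle p\rangle^{2s}\in S^{2s-\delta},\qquad s>0,\quad 0<\delta<\min(1,2s),\tag{2.1}$$

where $c$ is bounded with all derivatives and $\inf c>0$. Examples are $p^2+V$, $\sqrt{1+p^2}+V$ and $(p^2-1)^2+V$ with smooth $V$.

Let $\hat H=\mathrm{Op}(H)$ be the Weyl quantization. We use the standard semiclassical calculus [15], including ellipticity, Gårding's inequality and pseudolocality. Pseudolocality means that an operator is $O(\hbar^\infty)$ between regions a fixed distance apart. The symbol of a product is $fg+\frac{\hbar}{2i}\{f,g\}+\cdots$, with $\{f,g\}=f_pg_x-f_xg_p$. All estimates are for small $\hbar$ and are uniform for $E$ in a compact set.

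As in [1], the walls remove part of the Hilbert space. Put $\|u\|_t=\|\langle\hat p\rangle^tu\|_{L^2}$, and let $X^t(I)$ be the space of functions with finite $\|u\|_t$ that vanish outside the interval $I$. For an integer $t=m$, this imposes $u=\dots=u^{(m-1)}=0$ at the ends.

The confined Hamiltonian $\hat H_\Omega$ on $\Omega=(a,b)$ is defined by the form $\langle\hat Hu,u\rangle$ on $X^s(\Omega)$. Its spectrum is discrete, $E_0\le E_1\le\cdots$. We measure the error in the eigenvalue equation by

$$\|(\hat H-E)u\|_*=\sup\big\{|\langle(\hat H-E)u,\tilde u\rangle|:\ \tilde u\in X^s(\Omega),\ \|\tilde u\|_s=1\big\}.$$

A simple example shows what goes wrong with the phase π. Take $H=p^2+\gamma p^4$ with $\gamma>0$ and a wall at $x=0$. At the energy $H(k)$, the mirror construction gives $\sin(kx/\hbar)$. Extended by zero, this function has a kink and hence infinite energy. The admissible bounded solution is

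$$u=\sin\Big(\frac{kx}{\hbar}-\frac\beta2\Big)+\sin\frac\beta2\;e^{-\kappa x/\hbar},\qquad \kappa^2=k^2+\frac1\gamma,\quad\tan\frac\beta2=\frac k\kappa .\tag{2.2}$$

The evanescent wave changes the reflection coefficient from $-1$ to $-e^{-i\beta}$.

We now collect the classical data for the general case. Let $\Sigma_E=\{a\le x\le b,\ H=E\}$. We call $E$ *regular* if $dH\ne0$ on $\Sigma_E$ and $\partial_pH\neq0$ at its points on the walls.

At a regular energy, $H(w,p)=E$ has simple real roots $p_1<\dots<p_{2m}$ at each wall $w$. The number $m\ge0$ may differ between the two walls. The velocities $v_j=\partial_pH(w,p_j)$ alternate in sign, so $m$ roots are incoming and $m$ are outgoing. Define

$$\Pi_0(p)=\prod_j(p-p_j),\qquad \Pi_{\rm out}(p)=\prod_{j\ \rm out}(p-p_j),\qquad\rho(p)=\frac{H(w,p)-E}{\Pi_0(p)}>0,$$

$$\theta_{kj}=\frac{p_k-p_j}{2\pi}\ \mathrm{p.v.}\!\int\frac{\ln\rho(t)\,dt}{(t-p_k)(t-p_j)}.\tag{2.3}$$

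Put $\sigma_a=1$ and $\sigma_b=-1$. We will show that the amplitude for reflecting an incoming $p_k$ into an outgoing $p_j$ is

$$R^w_{jk}=-e^{i\sigma_w\theta_{kj}}\left|\frac{\Pi_0'(p_j)}{\Pi_0'(p_k)}\right|^{1/2}\frac{\Pi_{\rm out}(p_k)}{(p_k-p_j)\,\Pi_{\rm out}'(p_j)}.\tag{2.4}$$

For $m=1$ this equals $-e^{-i\beta_w}$ at either wall.

The set $\Sigma_E$ has finitely many components $\gamma$, say $M$. Each is either a closed loop or an arc from an outgoing root to an incoming one. Orient them by the Hamiltonian flow, and let $S_\gamma=\int_\gamma p\,dx$. Then $dS_\gamma/dE=T_\gamma>0$ is the travel time. Let $\nu_\gamma$ be the Maslov index, in which a nondegenerate turning point counts as $\operatorname{sgn}\partial_p^2H$.

Define the $M\times M$ matrix

$$U_0(E)_{\gamma'\gamma}=R_{\gamma'\gamma}\,e^{iS_\gamma/\hbar-i\pi\nu_\gamma/2}.\tag{2.5}$$

Here $R_{\gamma'\gamma}=R^w_{jk}$ if $\gamma$ ends at $(w,p_k)$ and $\gamma'$ starts at $(w,p_j)$. For a loop $R_{\gamma\gamma}=1$. All other entries vanish.

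## III. Berry Phases From Factorization

### A. The factorization

In this subsection all symbols are smooth in $E$ and independent of $x$ for large $|x|$. Let $\Pi_0(x,p)$ be a real monic polynomial in $p$ of degree $2m$ with two properties.

(i) The quotient $\rho=(H-E)/\Pi_0$ is smooth and positive.

(ii) Every smooth real $f$ can be written as $g\Pi_0+f_0$, where $g$ is smooth and real and $f_0$ is a real polynomial in $p$ of degree less than $2m$ with smooth coefficients.

Put $\mu=s-m$. By (2.1), $\ln\rho=2\mu\ln\langle p\rangle+\ln c+g_0$ with $g_0\in S^{-\delta}$. Let $\mathcal H$ be the Hilbert transform in $p$, whose properties are given in Appendix A. Define

$$\theta=\mu\arctan p-\tfrac12\mathcal Hg_0\in S^0 .$$

**Lemma 1.** *Let $\sigma(x)$ be smooth and real. There are operators $Q=\mathrm{Op}(q)$ and $\hat\Pi=\mathrm{Op}(\Pi)$ such that*

$$\hat H-E=Q^*\hat\Pi\,Q+O(\hbar^\infty),\tag{3.1}$$

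*with a remainder of order $2s$. Their symbols have expansions*

$$q\sim q_0(1+\hbar G_1+\cdots),\quad q_0=\sqrt\rho\,e^{i\sigma\theta},\qquad\Pi\sim\Pi_0+\hbar\Pi_1+\cdots,$$

*where $G_k\in S^{-\delta}$ and, for $k\ge1$, $\Pi_k$ is a real polynomial of degree less than $2m$. Moreover,*

$$\Pi_1\equiv-\{\Pi_0,\sigma\theta\}\pmod{\Pi_0}.\tag{3.2}$$

*Where $\sigma(x)=1$, the functions $q$ and $1/q_0$ extend holomorphically, with polynomial bounds, to $\operatorname{Im}p<0$. Where $\sigma(x)=-1$, they extend to $\operatorname{Im}p>0$.*

*Proof.* For $\sigma=\pm1$ we have $q_0=\sqrt c\,(1\pm ip)^\mu\exp[\frac12(g_0\mp i\mathcal Hg_0)]$, which has the stated extension by Appendix A. Since $|q_0|^2\Pi_0=H-E$, Eq. (3.1) holds to leading order.

Suppose that the error has symbol $\hbar^kf+O(\hbar^{k+1})$ with $k\ge1$. The function $f$ is real because the error is self-adjoint. It lies in $S^{2s-\delta}$, because each of its terms contains a $p$-derivative or one of the earlier corrections.

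Adding $\hbar^kq_0G_k$ to $q$ and $\hbar^k\Pi_k$ to $\Pi$ changes the product at order $\hbar^k$ by $\rho\,(2\Pi_0\operatorname{Re}G_k+\Pi_k)$. Use (ii) to write $f/\rho=g\Pi_0+\Pi_k$. Then $g\in S^{-\delta}$, and the choice $G_k=\frac12(g-i\sigma\mathcal Hg)$ cancels the error and has the required extension.

We sum the two series by Borel's method, with cutoffs in $\hbar$ only. This preserves holomorphy in $p$.

Finally, the order-$\hbar$ term in the symbol of $\mathrm{Op}(\bar q_0)\mathrm{Op}(\Pi_0)\mathrm{Op}(q_0)$ is $\rho\{\Pi_0,\sigma\theta\}+\frac12\Pi_0\{\rho,\sigma\theta\}$. This gives (3.2). ∎

Two consequences will be used. First, closing the $p$-contour shows that the kernel $Q(x,x')$ is supported in $x\ge x'$ wherever $\sigma=1$ at the midpoint $(x+x')/2$. The same holds for $\mathrm{Op}(1/q_0)$. The inequality is reversed where $\sigma=-1$.

Second, for $\sigma=1$ the function $\ln q_0=\frac12\ln\rho+i\theta$ is holomorphic in the lower half-plane, with logarithmic growth. Cauchy's formula then gives

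$$\theta(p_k)-\theta(p_j)=\theta_{kj}.\tag{3.3}$$

### B. Reflection at one wall

Let $E$ be regular. We treat the wall $a$. The wall $b$ is treated in the same way with $\sigma=-1$.

Choose $\ell\ll b-a$ so that the real roots of $H=E$ form $2m$ simple branches $p_j(x)$ for $|x-a|\le6\ell$. For the local analysis, replace $H(x,p)$ by $H(\tau(x),p)$. Here $\tau$ takes values in that interval, equals $x$ for $|x-a|\le5\ell$, and is constant for large $|x|$. This does not change matrix elements between functions supported in $|x-a|<5\ell$.

The polynomial $\Pi_0=\prod_j(p-p_j(x))$ satisfies (i). It satisfies (ii) by interpolation at its roots. Apply Lemma 1 with $\sigma\equiv1$.

The products of $Q$ with $\mathrm{Op}(1/q_0)$ are $1+O(\hbar)$. By a Neumann series, $Q$ is invertible and $Q^{-1}$ has the same support property as $Q$. Hence

$$Q:\ X^s(a,\infty)\to X^m(a,\infty)\quad\text{is an isomorphism, with uniform bounds.}\tag{3.4}$$

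Let

$$\phi_j=|\partial_pH(x,p_j(x))|^{-1/2}\,e^{\frac i\hbar\int_a^xp_j}\,(1+O(\hbar))$$

be the WKB solutions to all orders for $|x-a|\le4\ell$, cut off smoothly before $5\ell$. For a smooth step $\chi(x)$ rising from 0 to 1 in this region, the flux is $\frac i\hbar\langle[\hat H,\chi]\phi_j,\phi_j\rangle$. It is independent of $\chi$ modulo $O(\hbar^\infty)$, and we normalize it to $\operatorname{sgn}v_j$.

Fix any $N\ge2$. For $u\in X^s(\Omega)$, put

$$\varepsilon=\hbar^N,\qquad\eta=\hbar^{-1}\big(\|(\hat H-E)u\|_*+\varepsilon\|u\|_s\big).$$

**Lemma 2.** *There is an $m\times m$ matrix $R(E,\hbar)$, smooth in $E$, with a complete expansion in $\hbar$ and leading term (2.4). It is unitary modulo $O(\hbar^\infty)$ and has the following properties.*

*(a) Each $A\in\mathbb C^{2m}$ with $A_{\rm out}=RA_{\rm in}$ determines linearly a function $u_A\in X^s(\Omega)$ with $\|u_A\|_s\le C|A|$. Tested against functions in $X^s(a,a+2\ell)$, the residual $(\hat H-E)u_A$ is $O(\hbar^\infty)|A|$. For $x>a+\ell/2$, we have $u_A=\sum A_j\phi_j+O(\hbar^\infty)|A|$.*

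*(b) Each $u\in X^s(\Omega)$ determines linearly such a vector $A$, with $u-u_A=O(\eta)$ in the norm $\|\cdot\|_s$ on $x<a+2\ell$.*

*Proof.* Put $e_j=Q\phi_j$ and $I=(a,a+3\ell)$. By (3.1) and pseudolocality, $\hat\Pi e_j=O(\hbar^\infty)$ on $I$. Since $v_j=\rho(p_j)\Pi_0'(p_j)$, we have

$$\hat p^{\,l}e_j(a)=|\Pi_0'(p_j)|^{-1/2}e^{i\theta(p_j)}p_j^{\,l}+O(\hbar).$$

We define $R$ by the Dirichlet conditions

$$\sum_jA_j\,\hat p^{\,l}e_j(a)=0,\qquad 0\le l<m.\tag{3.5}$$

To leading order, these say that $\sum_jB_jF(p_j)=0$ for all polynomials $F$ of degree less than $m$, where $B_j=A_j|\Pi_0'(p_j)|^{-1/2}e^{i\theta(p_j)}$. The outgoing block is an invertible Vandermonde matrix, so $R$ exists and has a complete expansion. Taking $F=\Pi_{\rm out}(p)/(p-p_j)$ and using (3.3) gives (2.4).

For (a), set $u_A=Q^{-1}\big(\mathbf 1_{x>a}\sum A_je_j\big)$. By (3.4) and (3.5), this lies in $X^s(a,\infty)$. Pseudolocality gives its stated form away from the wall, and lets us cut it off before $b$.

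If $\tilde u\in X^s(a,a+2\ell)$, then $Q\tilde u$ lies in $X^m(a,\infty)$ and is negligible beyond $I$. Therefore, modulo $O(\hbar^\infty)$,

$$\langle(\hat H-E)u_A,\tilde u\rangle=\langle\hat\Pi Qu_A,Q\tilde u\rangle=0 .$$

Now take $\tilde u=\chi u_A$, where $\chi$ falls from 1 to 0 in $(a+\ell,a+2\ell)$. The imaginary part says that the total flux vanishes, that is, $\sum_j\operatorname{sgn}(v_j)|A_j|^2=O(\hbar^\infty)|A|^2$. This is the unitarity of $R$.

For (b), let $\psi=Q\chi u$, where now $\chi$ falls from 1 to 0 in $(a+4\ell,a+5\ell)$. For $\tilde\psi\in X^m(I)$, the function $\chi Q^{-1}\tilde\psi$ lies in $X^s(\Omega)$. Testing the equation for $u$ against it gives

$$|\langle\hat\Pi\psi,\tilde\psi\rangle|\le C\hbar\eta\,\|\tilde\psi\|_m .$$

For a large constant $\Lambda$, the form of $\hat\Pi+\Lambda$ is coercive on $X^m(I)$. So there is $\psi_0\in X^m(I)$ with $(\hat\Pi+\Lambda)\psi_0=\hat\Pi\psi$ in $I$ and $\|\psi_0\|_m\le C\hbar\eta$. The difference $\psi_1=\psi-\psi_0$ satisfies the Dirichlet conditions at $a$ and the ordinary differential equation $\hat\Pi\psi_1=\Lambda\psi_0$.

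The matrix $(\hat p^{\,l}e_j)_{0\le l<2m}$ is uniformly invertible on $I$, being a Vandermonde matrix times a diagonal one, up to $O(\hbar)$. Define $A_j(x)$ by $\hat p^{\,l}\psi_1=\sum_jA_j(x)\,\hat p^{\,l}e_j$ for $l<2m$. Variation of constants gives

$$\hbar\,|A'(x)|\le C|\psi_0(x)|+O(\hbar^\infty)|A(x)| .$$

Thus $A(x)=A+O(\eta)+O(\hbar^\infty)|A|$, where $A=A(a)$ satisfies (3.5).

The $e_j$ are asymptotically orthogonal on $I$, so $|A|\le C(\|u\|_s+\eta)$. The term $O(\hbar^\infty)|A|$ is therefore $O(\eta)$. Hence $\psi-Qu_A=O(\eta)$ on $I$ in the norm $\|\cdot\|_m$, and applying $Q^{-1}$ proves (b).

If $m=0$, then $\hat\Pi=1$, and the first estimate for $\psi$ already gives (b) with $u_A=0$. ∎

## IV. An Equivalent Schrödinger Problem

For a dispersion with one minimum, the factorization can be carried out across the whole interval. Assume in this section that, for each $x\in[a,b]$, the function $p\mapsto H(x,p)$ has only one critical point $p_0(x)$, and that $\partial_p^2H>0$ there. Put $V(x)=H(x,p_0(x))$.

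Where $E>V(x)$ there are two roots $p_\pm(x)$. Let $\beta(x)$ be given by (1.2) with $w=x$. Fix a smooth $\sigma(x)$ equal to $1$ for $x<a+\ell$ and to $-1$ for $x>b-\ell$.

**Theorem 1.** *For any compact energy interval $J$ there is a smooth real function $\mathcal W(x,E,\hbar)\sim W+\hbar W_1+\cdots$ with the following property. Every $E_n\in J$ lies within $O(\hbar^\infty)$ of the unique energy near $J$ at which*

$$\hbar^2\psi''+\mathcal W\psi=0,\qquad\psi(a)=\psi(b)=0,\tag{4.1}$$

*has a solution with $n$ interior zeros. Conversely, every such energy in $J$ lies within $O(\hbar^\infty)$ of $E_n$. The function $W$ has the sign of $E-V$, and in the allowed region*

$$W=\tfrac14(p_+-p_-)^2,\qquad W_1=\sqrt W\,\frac{d}{dx}(\sigma\beta).\tag{4.2}$$

The energies need not be regular. The theorem holds uniformly at the bottom of a well, at barrier tops, and when a turning point crosses a wall.

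*Proof.* The assumption persists near $[a,b]$, and we make $H$ independent of $x$ far away, as before.

The function $y=\operatorname{sgn}(p-p_0)\sqrt{H-V}$ is a smooth coordinate on the momentum line. Let $p=P(x,y)$ be its inverse. For $z\ge0$ put

$$p_c=\tfrac12\big[P(x,\sqrt z)+P(x,-\sqrt z)\big],\qquad W=\tfrac14\big[P(x,\sqrt z)-P(x,-\sqrt z)\big]^2 .$$

A smooth even function of $\sqrt z$ is a smooth function of $z$ (Whitney's theorem [16]). So $p_c$ and $W$ are smooth, and $\partial_zW>0$. Extend them smoothly to $z<0$, keeping $\partial_zW>0$. Set $z=E-V(x)$ and $\Pi_0=(p-p_c)^2-W$.

As a function of $(x,y,z)$, the polynomial $\Pi_0$ vanishes on the surface $z=y^2$. It is therefore a smooth multiple of $y^2-z=H-E$. The multiplier is positive. For $z>0$ both functions have the same simple zeros and the same signs, for $z<0$ both are positive, and for $z=0$ the multiplier is $[P(x,y)-P(x,0)]^2/y^2$. This proves (i).

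For (ii), put $t=p-p_c$ and use Whitney's theorem to write $f=f_1(t^2)+tf_2(t^2)$. Extend $f_1,f_2$ smoothly to negative arguments. The differences $f_i(t^2)-f_i(W)$ are then smooth multiples of $t^2-W$.

Apply Lemma 1 with $m=1$. Cut off the kernels of $Q$ and $\mathrm{Op}(1/q_0)$ smoothly to $|x-x'|<\ell$, which changes them by $O(\hbar^\infty)$. By the support property, neither operator now moves support across either wall. Their products are $1+O(\hbar)$, so $Q:X^s(\Omega)\to X^1(\Omega)$ is an isomorphism with uniform bounds.

Completing the square gives $\hat\Pi=(\hat p-\tilde p_c)^2-\mathcal W$, with $\mathcal W=W-\hbar\,\Pi_1(x,p_c)+O(\hbar^2)$. A gauge transformation removes $\tilde p_c$. Writing $\psi$ for the gauge transform of $Qu$ and $L_E=\hat p^2-\mathcal W$, we obtain

$$\langle(\hat H-E)u,u\rangle=\langle L_E\psi,\psi\rangle+O(\hbar^\infty)\langle(L_E+\Lambda)\psi,\psi\rangle .\tag{4.3}$$

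Let $\lambda_n(E)$ be the $n$th Dirichlet eigenvalue of $L_E$, counted from 0. If $\lambda_n(E)<-\varepsilon$, the form (4.3) is negative on a space of dimension $n+1$, so $E_n<E$. If $\lambda_n(E)>\varepsilon$, it is positive on a space of codimension $n$, so $E_n>E$.

Since $\partial_E\mathcal W$ is bounded below by a positive constant, $\lambda_n(E)$ decreases at a rate bounded away from zero. Its zero therefore lies within $O(\varepsilon)$ of $E_n$. Sturm's oscillation theorem identifies this zero with the energy in (4.1).

It remains to find $W_1$. On the two roots,

$$\{\Pi_0,\sigma\theta\}=\pm2\sqrt W\,\frac d{dx}\big[\sigma\,\theta(x,p_\pm(x))\big].$$

Because $\Pi_1$ is linear in $p$, we have $W_1=-\frac12[\Pi_1(p_+)+\Pi_1(p_-)]$. Equations (3.2) and (3.3) now give (4.2). ∎

Suppose that $E$ is regular and that the allowed region is a single interval. The classical asymptotics of (4.1) [17] give $\int\sqrt{\mathcal W}\,dx=\pi\hbar(n+\nu/4+r/2)+O(\hbar^2)$, with $n$ the number of zeros. By (4.2), the first correction to the integrand is a total derivative. Since $\beta$ vanishes at a turning point,

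$$2\int\sqrt{\mathcal W}\,dx=\oint p\,dx-\hbar\sum_w\beta_w+O(\hbar^2).$$

This proves (1.1) for $E=E_n$, with the true quantum number $n$. It also shows the geometric nature of $\beta_w$: it is the change of $\arg q_0$ along the orbit.

## V. General EBK Quantization Rule

We now drop the assumption of Sec. IV. The result has the form of the secular equation of a quantum graph [18], whose edges are the classical trajectories.

**Theorem 2.** *Let $H$ satisfy (2.1), and let $J$ be a compact interval of regular energies. There is a unitary matrix $U(E,\hbar)$ of the form (2.5), in which $R$ is replaced by a matrix with a complete expansion $R+\hbar R_1+\cdots$, such that the following holds. Count each root of*

$$\det\big(1-U(E,\hbar)\big)=0\tag{5.1}$$

*with multiplicity $\dim\ker(1-U)$. Then the roots and the eigenvalues of $\hat H_\Omega$ can be paired one to one, with differences $O(\hbar^\infty)$, in a pairing that includes all roots and all eigenvalues in $J$. With the explicit matrix $U_0$ in place of $U$, the differences are $O(\hbar^2)$.*

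*Proof.* We work in a slightly larger interval of regular energies.

*Step 1: propagation between the walls.* We use the standard theory for one degree of freedom [5,15,19]. Near a regular point of $\Sigma_E$, a unitary Fourier integral operator conjugates $\hat H-E$ to $\hat p$, modulo $O(\hbar^\infty)$. Joining such charts along $\gamma$ gives a WKB–Maslov solution $\phi_\gamma$ of unit flux.

On an arc, $\phi_\gamma$ starts as the outgoing $\phi_j$ and ends as $t_\gamma$ times the incoming $\phi_k$. On a loop, which we cut at one point, $t_\gamma$ is the monodromy. In both cases

$$t_\gamma=e^{iS_\gamma/\hbar-i\pi\nu_\gamma/2}\,(1+O(\hbar)),$$

with a complete expansion. Flux conservation gives $|t_\gamma|=1+O(\hbar^\infty)$.

A solution of $\hat pu=f$ is locally constant up to $O(\|f\|/\hbar)$. So any $u\in X^s(\Omega)$ equals $\alpha_\gamma\phi_\gamma+O(\eta)$ microlocally along $\gamma$, away from the walls, with $\alpha_\gamma$ linear in $u$.

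Let $U$ be $\mathrm{diag}(t_\gamma)$ followed by the matrices of Lemma 2, with the entry 1 for each loop. It is unitary modulo $O(\hbar^\infty)$, and we replace it by its unitary polar factor. Then $U=U_0+O(\hbar)$. The matrix $U_0$ is also unitary, because (2.4) is a limit of unitary matrices.

*Step 2: two estimates.* Given $u$, compare the amplitudes $\alpha(u)=(\alpha_\gamma)$ with those of Lemma 2(b), at distances between $\ell$ and $2\ell$ from the walls. This gives $A_{\rm out}=\alpha+O(\eta)$ and $A_{\rm in}=t\alpha+O(\eta)$. On a loop, $\alpha_\gamma=t_\gamma\alpha_\gamma+O(\eta)$. Away from the walls and from $\Sigma_E$, ellipticity gives $u=O(\eta)$. Hence

$$|(1-U)\alpha(u)|\le C\eta,\qquad\|u\|_s\le C|\alpha(u)|+C\eta .\tag{5.2}$$

Conversely, let $\alpha\in\mathbb C^M$. Take $\sum\alpha_\gamma\phi_\gamma$ in the interior, and take $u_A$ with $A_{\rm in}=t\alpha$ at each wall. Join these by cutoffs that vary between $\ell$ and $2\ell$ from the walls, and close each loop by a microlocal partition of unity. Call the result $K\alpha$.

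The only mismatch is $(U\alpha-\alpha)_\gamma$, at the start of each $\gamma$. It enters through commutators of size $O(\hbar)$. Also, the $\phi_\gamma$ live on disjoint curves. Therefore

$$\|(\hat H-E)K\alpha\|_*\le C\hbar\,|(1-U)\alpha|+C\varepsilon|\alpha|,\qquad|\alpha|\le C\|K\alpha\|_0 .\tag{5.3}$$

For $\varepsilon=\hbar^2$, both (5.2) and (5.3) also hold with $U_0$ in place of $U$. The remaining steps apply to either matrix.

*Step 3: counting in a window.* We have $-i\hbar\,U^{-1}\partial_EU=\mathrm{diag}(T_\gamma)+O(\hbar)$. So the $M$ eigenphases of $U$ increase with $E$, at speeds between two fixed positive multiples of $1/\hbar$.

Let $n_U(E,d)$ and $n_H(E,d)$ be the numbers of roots and of eigenvalues in $[E-d,E+d]$. We claim that there are constants $c_1,C_1$ such that, for $0\le d\le c_1\hbar$, both numbers are at most $M$ and

$$n_U(E,d)\le n_H\big(E,C_1(d+\varepsilon)\big),\qquad n_H(E,d)\le n_U\big(E,C_1(d+\varepsilon)\big).\tag{5.4}$$

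Suppose that the window contains $k$ roots. For small $c_1$ they belong to different eigenphases, so $k\le M$. It follows that $|(1-U(E))\alpha|\le C(d/\hbar)|\alpha|$ on a space of dimension $k$. By (5.3), its image under $K$ has dimension $k$ and satisfies $\|(\hat H-E)u\|_*\le C(d+\varepsilon)\|u\|_0$.

The left side is comparable to $\|(\hat H_\Omega+\Lambda)^{-1/2}(\hat H_\Omega-E)u\|_0$. The spectral theorem therefore gives $k$ eigenvalues within $C_1(d+\varepsilon)$ of $E$.

Suppose instead that the window contains $k$ eigenvalues. On the span of their eigenfunctions, $\eta\le C(d+\varepsilon)\hbar^{-1}\|u\|_s$. For small $c_1$, the second estimate in (5.2) gives $\|u\|_s\le C|\alpha(u)|$. So $u\mapsto\alpha(u)$ is injective on this span, and $k\le M$.

The first estimate in (5.2) now shows that $k$ eigenphases lie within $C(d+\varepsilon)/\hbar$ of $2\pi\mathbb Z$. Each of them reaches $2\pi\mathbb Z$ within $C_1(d+\varepsilon)$ of $E$. This proves (5.4).

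*Step 4: pairing.* Put all roots and eigenvalues on one line, each as a cluster by itself. If a cluster of diameter $d$ has another point within distance $C_1(d+\varepsilon)$, merge it with the cluster of that point. Repeat as long as possible.

By induction, a cluster of $k$ points has diameter at most $C_k'\varepsilon$. A window of half-width $c_1\hbar$ holds at most $2M$ points, and $\varepsilon\ll\hbar$. Hence no cluster ever exceeds $2M$ points, and all diameters are $O(\varepsilon)$.

Apply (5.4) to a final cluster, with $E$ one of its points and $d$ its diameter. Both windows contain exactly that cluster, so it has as many roots as eigenvalues. Pair them in increasing order. Since $N$ is arbitrary, the theorem follows. ∎

If $m\le1$ at both walls, $U_0$ is a permutation matrix with phases, and its cycles are the periodic orbits. The condition for one cycle is

$$e^{\frac i\hbar\oint p\,dx-i\pi\nu/2}\prod_w\big(-e^{-i\beta_w}\big)=1 .$$

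This is (1.1) for a general $H$, with $n$ an integer. We turn to three applications.

**Nonparabolic and relativistic particles.** Let $H=T(p^2)+V(x)$ with $T'>0$, and let $\pm k$ be the momenta at the wall. Then $\rho(t)=[T(t^2)-T(k^2)]/(t^2-k^2)$. Since $\mathrm{p.v.}\!\int dt/(t^2-k^2)=0$,

$$\beta_w=\frac k\pi\int_{-\infty}^\infty\frac{\ln\rho(t)-\ln\rho(k)}{t^2-k^2}\,dt .\tag{5.5}$$

The integrand is positive if $T$ is strictly convex and negative if $T$ is strictly concave. In either case, omitting $\beta_w$ misplaces each level of a reflected orbit by a finite fraction of the level spacing, even as $\hbar\to0$.

For $T(p^2)=p^2+\gamma p^4$, Eq. (5.5) gives $2\arctan(k/\kappa)$, in agreement with (2.2). For complete Bernstein functions, $-\beta_w/2$ is the phase found in [8] for $V=0$. In particular, for $\sqrt{1+p^2}+V$ the total reflection phase $\pi+\beta_w$ tends to $3\pi/4$ at large $k$.

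**A biased well at threshold.** In the setting of Sec. IV, let $V'>0$ and let $E$ be near $V(b)$. Then $\mathcal W$ has a simple zero $x_t$ near $b$, on either side of it. Define $\zeta(x)$, with the sign of $x-x_t$, by

$$\tfrac23|\zeta|^{3/2}=\Big|\int_{x_t}^x|\mathcal W|^{1/2}\Big| .$$

Let $\Theta=\arg(\mathrm{Bi}+i\,\mathrm{Ai})$, continuous with $\Theta(+\infty)=0$. Olver's turning-point theorem [17, Ch. 11] gives a complex solution of the equation in (4.1) whose argument is $\Theta(\hbar^{-2/3}\zeta)+O(\hbar)$ uniformly. A real solution vanishing at both ends has $n$ interior zeros exactly when this argument changes by $(n+1)\pi$. Theorem 1 therefore yields

$$\Theta\big(\hbar^{-2/3}\zeta(a)\big)-\Theta\big(\hbar^{-2/3}\zeta(b)\big)=(n+1)\pi+O(\hbar).\tag{5.6}$$

This single rule covers the passage from $(\nu,r)=(1,1)$ to $(0,2)$, with the phases $\beta_w$ contained in $\mathcal W$.

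**Two valleys.** Let $H=(p^2-1)^2+V(x)$ with $0<E-V(w)<1$. The roots at the wall are $\pm k_1$ and $\pm k_2$, and $\rho=1$. By (2.4), the probabilities of specular reflection and of transfer between $k_1$ and $k_2$ are

$$\Big(\frac{k_2-k_1}{k_2+k_1}\Big)^2\qquad\text{and}\qquad\frac{4k_1k_2}{(k_1+k_2)^2}.$$

Both are nonzero, so trajectories branch at the wall. The orbits cannot be quantized one at a time, and the levels must be found from (5.1).

## VI. Conclusions

The reflection phase of a hard wall depends on the whole dispersion at the wall, through (1.2) and (2.4). With these data, the EBK rule extends to general smooth Hamiltonians, and its all-orders form accounts for every level in a regular energy range. For a dispersion with one minimum, the confined problem is equivalent to a Schrödinger problem at all energies, with the same quantum numbers.

Our results concern scalar Hamiltonians in one dimension. They do not cover symbols that are singular at finite momentum, such as the $|p|^\alpha$ of [6,7]. For dispersions with several minima, we have not treated irregular energies or determined the absolute quantum number.

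## Appendix A: Hilbert Transform of Symbols

Let $0<\delta<1$ and $f\in S^{-\delta}$, and define

$$\mathcal Hf(p)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(t)\,dt}{p-t}.$$

We show that $\mathcal Hf\in S^{-\delta}$. The transform and its derivatives are bounded for $|p|\le1$. For $|p|\ge1$, split the integral into three parts.

- On $|t-p|<|p|/2$, subtract $f(p)$ and use $f'=O(|p|^{-1-\delta})$.
- On the rest of $|t|<2|p|$, use $|p-t|\ge|p|/2$ and $\delta<1$.
- On $|t|>2|p|$, the integrand is $O(|t|^{-1-\delta})$.

Each part is $O(|p|^{-\delta})$.

For derivatives, integration by parts gives $\int t^lf^{(k)}dt=0$ for $l<k$. Hence

$$p^k\,\partial_p^k\mathcal Hf=\mathcal H\big(t^kf^{(k)}\big).$$

Since $t^kf^{(k)}\in S^{-\delta}$, the first estimate applies again. Derivatives in $x$ and $E$ commute with $\mathcal H$.

Finally, $f-i\mathcal Hf$ is the boundary value of $\frac i\pi\int f(t)\,(t-p)^{-1}dt$, which is bounded and holomorphic for $\operatorname{Im}p<0$. In the same way, $f+i\mathcal Hf$ extends to $\operatorname{Im}p>0$.
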